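# Certified isotopy of sparse real hypersurfaces in smoothed polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng recently gave a tropical homotopy that counts the ovals of a real plane curve and pairs its ends. Its correctness is conditional on uncertified numerical data, and no running time is proved. We give a different, unconditionally correct algorithm that computes the full ambient isotopy type in every fixed dimension. Its bit complexity is polynomial in the sparse input size, with exponents in binary, and in the logarithm of the inverse distance to the real discriminant. Its expected time on random or randomly perturbed coefficients is polynomial in the number of terms and the logarithm of the degree. We also replace Deng's bound on the expected number of events of the homotopy by one that is independent of the degree and polynomial in the number of terms.

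## 1. Introduction

Fix $n\ge1$. All constants $C$ and all implied constants depend only on $n$. Let
$$f=\sum_{a\in A}c_ax^a,\qquad A\subset\mathbb Z^n,\qquad c_a\in\mathbb R^*.$$
Put $m=|A|$, $d=\max(2,\max_a\|a\|_1)$, $\ell_a=\log|c_a|$, $\Delta=\operatorname{conv}A$ and $T=(\mathbb R^*)^n$.

### 1.1 Known results

Deng [De] treats $n=2$ under two assumptions. The first, (H0), is that $A\subset\mathbb Z_{\ge0}^2$ contains $0$ and a further point on each axis. The second is that the principal $A$-determinant $E_A(c)$ is nonzero.

His main theorem [De, Theorem 7.1] returns the numbers of ovals and lines and the pairing of the ends. It is conditional on a complete and correctly classified list of events, a small enough starting parameter, and correctly ordered landing points of separatrices. The algorithm can stop without an answer on "detached" edges, and it does not compute the nesting of the ovals.

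Deng also studies the *dequantization path* $f^{(s)}=\sum_a\operatorname{sgn}(c_a)|c_a|^sx^a$, $s\ge1$. For fixed signs and independent $\ell_a\sim\mathcal N(0,\sigma^2)$, he proves [De, Theorem 6.10]
$$\Pr[\text{an event occurs}]\le \frac{C_1}{\sigma},\qquad \mathbb E[\#\text{Morse event points}]\le \frac{B_A(|\mathcal B|-1)C_1}{\sigma}.\tag{1}$$
Here $C_1=O(m^4\log(md))$, $B_A\ge(\deg f-1)^2$, and $|\mathcal B|$ is the number of terms of $E_A$. This last number is at least the number of regular triangulations of $A$ [GKZ, Ch. 10], so it can be exponential in $m$.

Among certified methods, the best general bound I know for plane curves with $\tau$-bit coefficients is $\tilde O(d^6+d^5\tau)$ [KS, DDRRS]; see [RS] for recent related work. In fixed dimension, the bounds for triangulation [BPR] and for condition-based homology algorithms [BCL] are also polynomial in $d$. All of these are exponential in the sparse input size.

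To my knowledge, bounds polynomial in $\log d$ were known only in special cases:

- one variable [JS, ETT];
- very few terms, chiefly $m=n+2$ [BRS, Ro, BCDPRR];
- coefficients near the tropical limit [EdW], [De, Corollary 6.7].

Rojas and Ye [RY] asked whether, for fixed $n$, the real roots of a sparse system can be found in average time polynomial in $m\log d$.

### 1.2 New results

For a face $\Gamma$ of $\Delta$, including $\Delta$ itself, put $f^\Gamma=\sum_{a\in A\cap\Gamma}c_ax^a$. Call $f$ *degenerate* if some $f^\Gamma$ has a singular zero in the real torus $T$. The condition $E_A(c)\neq0$ excludes even complex singular zeros, so it implies nondegeneracy. Keeping $A$ and $\Delta$ fixed, define
$$\delta(f)=\inf\{\varepsilon:\ \text{some } c' \text{ with } |c'_a-c_a|\le\varepsilon|c_a| \text{ for all } a \text{ is degenerate}\}\in[0,1].$$
By Lemma 5 below, $\delta(f)>0$ exactly when $f$ is nondegenerate.

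Let $X=\mathbb R^n$ if $0\in A\subset\mathbb Z^n_{\ge0}$, and $X=T$ otherwise. Let $Z(f)$ be the zero set of $f$ in $X$.

The input consists of the exponents in binary, the signs of the $c_a$, and the $\ell_a$. We assume that $|\ell_a|\le2^\beta$ and that $\ell_a$ is available to precision $2^{-k}$ in time polynomial in $\beta+k$. Rational or floating-point coefficients of bit length $\beta$ qualify. Put $S=m+\log d+\beta$.

**Theorem 1.** There is a deterministic algorithm that halts exactly on the nondegenerate inputs $f$. On these it uses $(S+\log(1/\delta(f)))^{O(1)}$ bit operations and returns the following.

(a) A semialgebraic set $\widetilde Z\subset X$, defined by polynomials of degree $O(\log(md/\delta(f)))$. Some isotopy of $X$ that preserves the signs of the coordinates carries $Z(f)$ onto $\widetilde Z$.

(b) A triangulation of the pair $(X,\widetilde Z)$ by open simplices. This gives the components and the integral homology of $Z(f)$ and, for $n=2$, the nesting of the ovals.

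(c) For $n=2$ under (H0), the pairing of the ends of $Z(f)$.

For rational nondegenerate $f$, the time is also at most $(S+d)^{O(1)}$.

Thus every input admitted in [De, Theorem 7.1] gets a certified answer, with none of that theorem's further hypotheses.

Call random coefficients *$\phi$-regular* if they are independent and each $\ell_a$ has a unimodal density bounded by $\phi$. Examples are:

- $\ell_a\sim\mathcal N(\ell_a^0,\sigma^2)$ with arbitrary means, for which $\phi\le1/\sigma$;
- centred Gaussian $c_a$ with arbitrary variances, for which $\phi\le1/2$;
- $c_a=c^0_a(1+\sigma U_a)$ with $U_a$ uniform on $[-1,1]$ and $0<\sigma\le1/2$, for which $\phi\le1/\sigma$.

**Theorem 2.** For every support and all $\phi$-regular coefficients,
$$\Pr[\delta(f)<\varepsilon]\le C\,m^{3n+2}(1+\phi)^{n+1}\varepsilon .$$
Hence the expected time in Theorem 1 is at most $(m+\log d+\log(2+\phi))^{O(1)}+O(\mathbb E\,\beta^{O(1)})$.

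Moreover, among the polynomials with support $A$ and coefficients in $\{\pm1,\dots,\pm H\}$, all but a fraction $Cm^{3n+2}H^{-1/2}$ are processed in time $(m+\log(dH))^{O(1)}$.

In particular, after a random relative perturbation of size $\sigma$ of any rational input, the expected time is polynomial in its sparse size and in $\log(1/\sigma)$.

An *event point* of the dequantization path is a triple $(s,\Gamma,x)$, where $s\ge1$ and $x\in T$ is a singular zero of $(f^{(s)})^\Gamma$. We identify points $x,x'$ of one orthant if $\log|x|-\log|x'|$ is orthogonal to $\Gamma$. Let $N$ be the number of event points. For $n=2$ it bounds both the number of events and the number of event points in [De].

**Theorem 3.** For fixed signs and $\phi$-regular coefficients,
$$\Pr[N>0]\le C\,m^{n+2}\log(2m)\,\phi,\qquad \mathbb E N\le C\,m^{2n+2}\,\phi\,(1+\phi)^n.$$

In the setting of (1) with $\sigma\ge1$, this gives $\mathbb EN\le Cm^6/\sigma$ with an absolute constant $C$. The rate $1/\sigma$ is optimal by the example following [De, Theorem 6.10].

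We also obtain the root-counting version of the question of Rojas and Ye.

**Corollary 4.** Let $f_1,\dots,f_n$ be Laurent polynomials in $n$ variables, and put $g=\sum_iy_if_i(x)$. If $g$ is nondegenerate, the common zeros of the $f_i$ in $T$ can be counted exactly in time polynomial in the input size of $g$ and $\log(1/\delta(g))$. The bounds of Theorem 2 apply to $g$, with $2n$ in place of $n$.

The exponents in our time bounds are not optimized, and we make no claim of practical speed. We do not prove a worst-case bound polynomial in $S$ alone.

### 1.3 Method and tools

We approximate $f/\sum_a|c_ax^a|$, on all of logarithmic space, by a piecewise rational function of low degree. Its zero level need not have the right topology. However, a nearby level does, and we can find and certify such a level.

Piecewise approximation by dominant terms was used in one variable by Imbach and Moroz [IM]. Lemma 7 is a quantitative Sard lemma in the style of Yomdin [Yo], and Lemma 9 is modelled on the Oettli–Prager theorem [OP]. The determinant expansion in §8 follows an idea of [BET], and the circuit inequality there is akin to [EdW, Proposition 3.1].

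We use two standard facts [BPR, Chs. 5, 11, 14]. In both, the total number of variables is bounded by a constant.

**(QE)** A first-order formula over $\mathbb R$ with $q$ polynomials of degree at most $D$ is equivalent to a quantifier-free formula with $(qD)^{O(1)}$ polynomials of degree $(qD)^{O(1)}$. For rational data, this formula is computed, and sentences are decided, in time polynomial in $D$ and the bit length of the input formula.

**(Tr)** Within the same time bound, one can triangulate a compact semialgebraic set compatibly with a given family of semialgebraic subsets.

## 2. Term vectors

Write $\hat a=(1,a)$ and $v(x)=(c_ax^a)_{a\in A}$. A point $x\in T$ is a singular zero of $f^\Gamma$ exactly when $\sum_{a\in A\cap\Gamma}v_a(x)\hat a=0$.

Let $\mathbb S=(\mathbb R^A\setminus0)/\mathbb R_{>0}$, a sphere. The group $\mathbb R^n$ acts on $\mathbb S$ by $u\cdot v=(e^{\langle a,u\rangle}v_a)_a$, and on $X$ by $u\cdot x=(e^{u_i}x_i)_i$. Let $K\subset\mathbb S$ be the closure of $v(T)$. It is compact and invariant, and $v\colon X\to K$ is continuous and equivariant.

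Define continuous maps on $\mathbb S$ by
$$F(v)=\frac{\sum_av_a}{\sum_a|v_a|},\qquad DF(v)=\nabla_uF(u\cdot v)\big|_{u=0}=\frac{\sum_a(v_a-F(v)|v_a|)\,a}{\sum_a|v_a|}.$$
We have $\|DF\|\le2d$, and the second derivatives of $u\mapsto F(u\cdot v)$ are $O(d^2)$, uniformly in $v$.

**Lemma 5.**

(a) $K$ consists of the term vectors of the truncations $f^\Gamma$ at points of $T$, extended by zero.

(b) If $v\in K$ and $DF(v)=0$, then $|F(v)|\ge\delta(f)$.

(c) $\delta(f)>0$ if and only if $f$ is nondegenerate.

*Proof.* (a) Moving to infinity along an outer normal of $\Gamma$ shows that these vectors lie in $K$.

Conversely, suppose $v(x_j)\to v$, and let $J$ be the support of $v$. We may assume that $x_j=\omega e^{u_j}$ with a fixed $\omega\in\{\pm1\}^n$. Write $u_j=u_j'+u_j''$, where $u_j'\in\operatorname{span}(J-J)$ and $u_j''$ is orthogonal to this span.

For $a,b\in J$ the numbers $\langle a-b,u_j\rangle$ converge, so $u_j'$ converges to some $u'$. For $a\notin J$ and $b\in J$ it follows that $\langle a-b,u''_j\rangle\to-\infty$. So for large $j$ we have $J=A\cap\Gamma$, where $\Gamma$ is the face on which $\langle\cdot,u_j''\rangle$ is maximal. Then $v$ is the term vector of $f^\Gamma$ at $\omega e^{u'}$.

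(b) The vector $v'_a=v_a-F(v)|v_a|$ satisfies $\sum_av'_a\hat a=0$ and $|v'_a-v_a|=|F(v)||v_a|$. Now apply (a).

(c) If $f$ is degenerate, then $\delta(f)=0$. Otherwise, by (a) and compactness, $\|\sum_av_a\hat a\|\ge\kappa\|v\|_1$ on $K$ for some $\kappa>0$. Hence $\delta(f)\ge\kappa/(1+d)$. ∎

## 3. A model of low degree

Let $L$ be an integer such that
$$\gamma=\gamma_L:=250\,m^2d\,2^{-L}\le1,$$
and put $\eta=2^{-L}$. Let $P$ be the Taylor polynomial of $e^{-\lambda}$ at $0$ of degree $8L$. Put
$$e_L(\lambda)=P(\min(\lambda,L))-P(L),\qquad \lambda\in[0,\infty].$$

Choose rationals $\tilde\ell_a$ of bit length $O(\beta+L)$ such that $\theta_a=\ell_a-\tilde\ell_a$ satisfies $|\theta_a|\le\eta$. For $v\in\mathbb S$ define
$$y_a=\log|v_a|-\theta_a,\qquad\lambda_a=\max_by_b-y_a,\qquad F_L(v)=\frac{\sum_a\operatorname{sgn}(v_a)\,e_L(\lambda_a)}{\sum_ae_L(\lambda_a)}.$$

**Lemma 6.** The denominator $W=\sum_ae_L(\lambda_a)$ is at least $1/2$, and $F_L$ is continuous on $\mathbb S$. Moreover $|F_L-F|\le\gamma$, and for every $v$ the function $u\mapsto(F_L-F)(u\cdot v)$ is $\gamma$-Lipschitz.

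*Proof.* On $[0,L]$, the Taylor remainders of $P$ and $P'$ are at most $L^{8L}/(8L)!\le(e/8)^{8L}\le\eta$. Also $e^{-L}\le\eta$. So on $[0,\infty)$ the function $e_L(\lambda)-e^{-\lambda}$ is bounded by $3\eta$ and is $\eta$-Lipschitz.

Indices with $v_a=0$ contribute nothing, so we omit them. Each remaining $\lambda_a$ is $2d$-Lipschitz in $u$. The numbers $w_a=e^{\theta_a-\lambda_a}$ are proportional to the $|v_a|$. Put $r_a=e_L(\lambda_a)-w_a$. Since $|e^{\theta_a}-1|\le2\eta$, we have $|r_a|\le5\eta$, and $r_a$ is $6d\eta$-Lipschitz in $u$.

Some $\lambda_a$ is zero, so $W\ge e^{-\eta}-5m\eta\ge1/2$. Continuity of $F_L$ follows because $e_L$ vanishes on $[L,\infty]$.

As $\sum_a(\operatorname{sgn}v_a-F)w_a=0$, we have
$$F_L-F=W^{-1}\sum_a(\operatorname{sgn}v_a-F)\,r_a.$$
The sum is bounded by $10m\eta$ and is $22md\eta$-Lipschitz. The function $W$ is $4md$-Lipschitz, so $W^{-1}$ is $16md$-Lipschitz and at most $2$. The product is therefore bounded by $20m\eta$, and its Lipschitz constant is at most $44md\eta+160m^2d\eta\le\gamma$. ∎

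In an orthant with coordinates $x=\omega e^u$, we have $y_a=\tilde\ell_a+\langle a,u\rangle$. The hyperplanes $y_a-y_b=0$ and $y_a-y_b=L$, for $a\ne b$, cut $u$-space into $O(m^{2n})$ closed full-dimensional polyhedra. We call them *cells*.

On a cell $Q$, one $y_b$ is maximal throughout. Each $\lambda_a$ is affine on $Q$, and is either at most $L$ throughout or at least $L$ throughout. So $F_L$ agrees on $Q$ with a rational function $R_Q(u)$ of degree at most $8L$, whose denominator is at least $1/2$ on $Q$. All cells and all $R_Q$ can be computed in time $(S+L)^{O(1)}$.

## 4. Near-critical values

Call $t\in\mathbb R$ *$L$-good* if there are no orthant, cell $Q$ and point $u\in Q$ with
$$|R_Q(u)-t|\le5\gamma\quad\text{and}\quad\|\nabla R_Q(u)\|\le4\gamma.$$
For rational $t$, (QE) decides this in time polynomial in $S$, $L$ and the bit length of $t$.

**Lemma 7.** There is an integer $C_0=C_0(n)$ such that the numbers that are not $L$-good can be covered by $(mL)^{C_0}$ intervals, each of length at most $(4nL(2nd)^n+10)\gamma$.

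*Proof.* Fix a cell $Q$ on which $y_b$ is maximal. Let $J$ be the set of $a$ with $\lambda_a\le L$ on $Q$. Choose $a_1,\dots,a_k\in J$ such that the vectors $b-a_i$ form a basis of $\operatorname{span}(b-J)$. If $k=0$, then $R_Q$ is constant and one interval suffices for this cell. So assume $k\ge1$.

Put $z=(\lambda_{a_1},\dots,\lambda_{a_k})=\Lambda u+\text{const}$. Every $\lambda_a$ with $a\in J$ is an affine function of $z$. Hence $R_Q=G(z)$, where $G$ is rational of degree at most $8L$ and smooth near the compact polytope $z(Q)\subset[0,L]^k$.

The matrix $\Lambda$ is integral of rank $k$, so $\det(\Lambda\Lambda^{\mathsf T})\ge1$. Its singular values are at most $2nd$, and hence at least $(2nd)^{-n}$. Since $\nabla R_Q=\Lambda^{\mathsf T}\nabla G$, we consider the compact set
$$Y=\{z\in z(Q):\|\Lambda^{\mathsf T}\nabla G(z)\|\le4\gamma\}.$$
On $Y$ we have $\|\nabla G\|\le\gamma':=4(2nd)^n\gamma$.

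For $t\in G(Y)$, let $\zeta(t)$ be the lexicographically least point of $Y\cap G^{-1}(t)$. Let $U$ be the set of $t$ near which $\zeta$ is defined and $C^1$, with each $\zeta_i'$ of constant sign in $\{-,0,+\}$. Since $\zeta$ is semialgebraic, $G(Y)\setminus U$ is finite.

This finite set is defined by a first-order formula with a bounded number of variables and $O(m^2)$ polynomials of degree $O(L)$. By (QE) it has $(mL)^{O(1)}$ points. It contains the endpoints of the components of $U$, so $U$ consists of $(mL)^{O(1)}$ open intervals.

On each such interval $I$, differentiating $G(\zeta(t))=t$ gives $1\le\gamma'\sum_i|\zeta_i'(t)|$. Each $\zeta_i$ is monotone on $I$ with values in $[0,L]$. Integrating gives $|I|\le nL\gamma'$.

Finally, enlarge all these intervals and points by $5\gamma$ on both sides, and take the union over the $O(m^{2n})$ cells of all orthants. ∎

## 5. The isotopy

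Let $Y$ now be any topological space with a continuous $\mathbb R^n$-action and a continuous equivariant map $\pi\colon Y\to K$. The main example is $Y=X$. We regard $F$ and $F_L$ as functions on $Y$.

**Proposition 8.** Suppose that $0<\rho<\delta(f)$, that $\gamma\le\rho/4$, and that $t\in[0,\rho/2]$ is $L$-good. Then there is an isotopy $(H_s)_{0\le s\le1}$ of $Y$ with $H_0=\mathrm{id}$ and
$$H_1(\{F=0\})=\{F_L=t\}.$$
It has the form $H_s(y)=u_s(\pi(y))\cdot y$, where $u_s\colon K\to\mathbb R^n$ does not depend on $Y$. In particular it preserves every orbit.

*Proof.* **A gradient bound.** We claim that
$$v\in K,\quad|F(v)-t|<4\gamma\quad\Longrightarrow\quad\|DF(v)\|\ge3\gamma.\tag{2}$$
First let $v=v(\omega e^u)$ with $u$ in a cell $Q$. Then $|R_Q(u)-t|<5\gamma$, so $\|\nabla R_Q(u)\|>4\gamma$. Lemma 6 gives $\|\nabla R_Q-DF\|\le\gamma$ in the interior of $Q$, and by continuity on all of $Q$. This proves (2) on $v(T)$, and (2) extends to $K$ by density.

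**A flow.** Choose $\rho'$ with $\rho<\rho'<\delta(f)$. By Lemma 5(b) and compactness, there is $\kappa>0$ with $\|DF\|\ge\kappa$ on $K\cap\{|F|\le\rho'\}$. No estimate of $\kappa$ is needed. Put
$$\xi=DF/\max(\|DF\|^2,\kappa^2).$$
The map $(u,v)\mapsto\xi(u\cdot v)$ is bounded, continuous and uniformly Lipschitz in $u$. So the equation $u'=\xi(u\cdot v)$, $u(0)=0$, has a unique global solution $u(r,v)$, continuous in $(r,v)$.

By uniqueness, $\Phi_r(y)=u(r,\pi(y))\cdot y$ is a continuous flow on $Y$. Along it, $F$ increases at unit speed while $|F|\le\rho'$. With $Z=\{F=0\}\subset Y$, the map
$$Z\times[-\rho,\rho]\to\{|F|\le\rho\},\qquad(z,r)\mapsto\Phi_r(z),\tag{3}$$
is therefore a homeomorphism. Its inverse is $y\mapsto(\Phi_{-F(y)}(y),F(y))$.

**The model is a graph.** Write $F_L(\Phi_r(z))=r+h_z(r)$. By Lemma 6, $|h_z|\le\gamma$. For $|r-t|\le\gamma$, (2) gives $\|\xi\|\le1/(3\gamma)$. So, again by Lemma 6, $h_z$ is $\tfrac13$-Lipschitz on this interval.

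Hence $r\mapsto t-h_z(r)$ is a contraction of $[t-\gamma,t+\gamma]$. Its fixed point $\tau(z)$ depends continuously on $z$, and $|\tau(z)|\le3\rho/4$. Since $F_L=t$ forces $|F-t|\le\gamma$, the set $\{F_L=t\}$ is exactly the graph of $\tau$ in the coordinates (3).

In these coordinates put
$$H_s(z,r)=\bigl(z,\ r+s\,\tau(z)(1-|r|/\rho)\bigr),$$
and let $H_s$ be the identity on $\{|F|\ge\rho\}$. On each fibre, this map is piecewise linear with slopes at least $1/4$, and it fixes $\pm\rho$. So $(H_s)$ is an isotopy, and $H_1$ carries $Z$ onto the graph of $\tau$. It moves $y$ along the flow for a time that depends only on $s$ and $\pi(y)$. ∎

## 6. Proof of Theorem 1

The algorithm must find a valid $\rho$ by itself. The following formula makes this possible.

Let $\Gamma$ be a face of dimension $k$. For each set of $k$ affinely independent points of $A\cap\Gamma$, choose a nonzero affine function on $\operatorname{aff}\Gamma$ that vanishes on them. Let $\mathcal X_\Gamma$ be the set of chosen functions. Using determinants, we take their values on $A\cap\Gamma$ to be integers of size $d^{O(1)}$. There are $m^{O(1)}$ pairs $(\Gamma,\chi)$, and they can be listed in polynomial time.

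**Lemma 9.** With sums over $a\in A\cap\Gamma$,
$$\delta(f)=\min_\Gamma\ \inf_{x\in T}\ \max_{\chi\in\mathcal X_\Gamma}\ \frac{|\sum_a\chi(a)c_ax^a|}{\sum_a|\chi(a)c_ax^a|}.\tag{4}$$

*Proof.* Fix $\Gamma$ and $x$, and put $v=v(x)$. A relative perturbation of size at most $\varepsilon$ can make $x$ a singular zero of $f^\Gamma$ exactly when $\sum_av_a\hat a$ lies in the zonotope $\varepsilon\sum_a[-1,1]\,|v_a|\hat a$. By separation, this holds exactly when
$$\sum_a\chi(a)v_a\le\varepsilon\sum_a|\chi(a)v_a|$$
for all affine functions $\chi$ on $\operatorname{aff}\Gamma$.

The hyperplanes $\chi(a)=0$ divide the $(k+1)$-dimensional space of these functions into pointed cones. On each cone the inequality is linear, so it suffices to check it on the extreme rays. These rays are spanned by elements of $\pm\mathcal X_\Gamma$. ∎

Write $\delta=\delta(f)$. The algorithm has three steps.

**Step 1: estimate $\delta$.** Each ratio in (4) is the function $|F|$ for the polynomial $\sum_{a\in A\cap\Gamma}\chi(a)c_ax^a$.

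For $j=1,2,\dots$, replace each of these functions $F$ by its model from §3, using the least $L$ with $\gamma_L\le2^{-j}$. Then (4) becomes a number $\delta_j$ with $|\delta_j-\delta|\le2^{-j}$. Test whether $\delta_j\ge2^{1-j}$. For each face and orthant, this test is a universal sentence in $n$ variables with $m^{O(1)}$ polynomials of degree $O(j+\log(md))$. By (QE) it takes time $(S+j)^{O(1)}$.

Success implies $\delta\ge2^{-j}$, and the test does succeed once $3\cdot2^{-j}\le\delta$. So this step halts exactly when $\delta>0$. At the first success put $\rho=2^{-j-1}$. Then $\delta/12\le\rho\le\delta/2$.

**Step 2: find a good level.** Run through the integers $L$ with $\gamma_L\le\rho/4$ in increasing order. For each, put $q=(mL)^{C_0}$ and test the $q+1$ numbers $t=i\rho/(2q)$, $0\le i\le q$. Stop at the first one that is $L$-good.

By Lemma 7 and the pigeonhole principle, one of these numbers is $L$-good as soon as
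$$(4nL(2nd)^n+10)\cdot250\,m^2d\,2^{-L}<\frac{\rho}{2(mL)^{C_0}}.$$
So this step stops with $L=O(\log(md/\delta))$. By Proposition 8, $Z(f)$ is ambient isotopic in $X$ to $\{F_L=t\}$.

**Step 3: output.** Let $\psi$ be the odd increasing homeomorphism of $\mathbb R$ given by
$$\psi(x)=1+\log x\quad(x\ge1),\qquad\psi(x)=\frac1{1-\log x}\quad(0<x\le1).$$
Applied to each coordinate, it is isotopic to the identity through sign-preserving maps, by linear interpolation. Put $\widetilde Z=\psi(\{F_L=t\})$.

Fix the signs of the coordinates, in $\{-,0,+\}^n$. Then $F_L$ is an explicit piecewise rational function of the numbers $\log|x_i|$ with $x_i\neq0$. Each of these numbers is piecewise fractional linear in $\psi(x_i)$. So $\widetilde Z$ has a description of degree $O(L)$ and size $(S+L)^{O(1)}$. This proves (a).

For (b), map $\mathbb R^n$ onto the open cube by $x_i\mapsto x_i/(1+|x_i|)$. Apply (Tr) to the closed cube, compatibly with its boundary, the coordinate hyperplanes and the image of $\widetilde Z$. The components of $\widetilde Z$ and of its complement, their boundedness and their adjacencies can be read from the complex. A union of open simplices deformation retracts onto the subcomplex of the barycentric subdivision spanned by their barycentres. So its homology is computable in polynomial time as well.

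**The ends.** Let $n=2$ and assume (H0). Let $O=\{\omega e^u\}$ be a quadrant. Let $\Gamma$ be an edge of $\Delta$ not contained in an axis, with outer normal $\nu$. Take $Y$ to be the closure of $O$ in the real toric surface of $\Delta$. The map $v$ extends continuously to $Y$: in the chart of a vertex $b$, divide all terms by $|x^b|$.

The boundary orbit of $Y$ belonging to $\Gamma$ is a line, with points
$$p(u)=\lim_{r\to\infty}\omega e^{u+r\nu},\qquad u\in\mathbb R^2/\mathbb R\nu .$$
The zeros of $F$ on this line are simple roots of the edge polynomial. Each is the limit of exactly one branch of $Z(f)$ in $O$, and all ends arise in this way [De, Corollary 2.4]. So an end is named by $\Gamma$, $O$ and its rank along the line.

On this line, $H_1$ is isotopic to the identity and hence increasing. It maps the zeros of $F$, in order, onto the solutions of $F_L=t$. Since $e_L$ vanishes on $[L,\infty]$, we have $F_L(\omega e^{u+r\nu})=F_L(p(u))$ for all large $r$. Therefore the semialgebraic set
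$$\{u:\ F_L(\omega e^{u+r\nu})=t\ \text{ for all } r\ge0\}$$
consists of parallel half-lines or lines, one for each end and in the same order.

The preimage under $H_1$ of such a half-line lies in $Z(f)\cap O$ and converges to the corresponding end. So it lies on the component that has this end. Compute and separate the half-lines by (QE) and univariate root isolation, and make the triangulation compatible with their images. Two ends are paired exactly when their half-lines lie on the same component of $\widetilde Z$. This proves (c).

**The worst case.** Let $f$ be rational. By (4), $\delta$ is defined by a formula with a bounded number of variables and $m^{O(1)}$ polynomials of degree $O(d)$. By (QE), $\delta$ is a root of a nonzero integer polynomial of bit length $(S+d)^{O(1)}$. So $\delta>0$ implies $\log(1/\delta)\le(S+d)^{O(1)}$. ∎

## 7. Proofs of Theorem 2 and Corollary 4

Let $p_a$ be the density of $\ell_a$. Its total variation is at most $2\phi$, so
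$$\sum_{j\in\mathbb Z}\ \sup_{[j,j+1]}p_a\le1+2\phi.\tag{5}$$

Let $\Gamma$ be a face of dimension $k$, and let $B\subset A\cap\Gamma$ be an affine basis of its span. For $a\in B'=(A\cap\Gamma)\setminus B$, write $\hat a=\sum_{b\in B}\mu_{ba}\hat b$. Note that $\sum_b\mu_{ba}=1$, and that $B$ determines $\Gamma$.

Suppose that $\sum_{a\in A\cap\Gamma}v_a\hat a=0$ with all $v_a\neq0$. Choose $B$ to maximize $\operatorname{vol}_k(\operatorname{conv}B)\prod_{b\in B}|v_b|$. Exchanging $b$ for $a$ multiplies this quantity by $|\mu_{ba}v_a/v_b|$. Hence
$$v_b=-\sum_{a\in B'}\mu_{ba}v_a,\qquad|\mu_{ba}v_a|\le|v_b|\qquad(b\in B,\ a\in B').\tag{6}$$
This choice of basis is what removes the degree from our estimates.

*Proof of Theorem 2.* We may assume $\varepsilon\le1/3$. Suppose $\delta(f)<\varepsilon$. Then (6) holds for some $B$ and the terms of a perturbed truncation at some $x\in T$. Put $z_{ba}=-\mu_{ba}c_ax^{a-b}$. Dividing (6) by $x^b$ and returning to the unperturbed coefficients gives
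$$|z_{ba}|\le2|c_b|,\qquad\Bigl|c_b-\sum_{a\in B'}z_{ba}\Bigr|\le2m\varepsilon|c_b|.\tag{7}$$

Fix $B$, the orthant of $x$, and integers $j_b$ for $b\in B$. Condition on the coefficients outside $B$. We bound the probability that $\ell_b\in[j_b,j_b+1]$ for all $b\in B$ and that (7) holds for some $x$ in the orthant.

Put $\tilde z_{ba}=e^{-j_b}z_{ba}$. Then (7) gives $|\tilde z_{ba}|<6$. Each $\tilde z_{ba}$ is either zero or, up to a fixed sign, the exponential of an affine function of $\log|x|$. The linear parts of these functions span a space of dimension at most $k$.

So the $O(m/\varepsilon)$ hyperplanes
$$|\tilde z_{ba}|=i\varepsilon,\qquad1\le i\le\lceil6/\varepsilon\rceil,$$
cut logarithmic space into $O((m/\varepsilon)^k)$ relatively open pieces. On a piece containing a point where all $|\tilde z_{ba}|<6$, every $\tilde z_{ba}$ varies by at most $\varepsilon$.

By (7), the vector $(e^{-j_b}c_b)_{b\in B}$ therefore lies in one of $O((m/\varepsilon)^k)$ cubes of side $14m\varepsilon$. These cubes do not depend on the coefficients in $B$. The coordinates of the vector have absolute value at least $1$, where the logarithm is $1$-Lipschitz. So the probability in question is at most
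$$C\,(m/\varepsilon)^k(m\varepsilon)^{k+1}\prod_{b\in B}\ \sup_{[j_b,j_b+1]}p_b.$$
Sum over the $j_b$ using (5), and then over the orthants and the $O(m^{n+1})$ sets $B$. This gives the tail bound.

With $D=Cm^{3n+2}(1+\phi)^{n+1}$, the tail bound reads $\Pr[\log(1/\delta)>\log D+r]\le e^{-r}$. So every fixed moment of $\log(1/\delta)$ is polynomial in $\log D$. The bound on the expected time follows from Theorem 1.

For the last statement, let the $c_a$ be independent and uniform in $\{\pm1,\dots,\pm H\}$. Add to each an independent uniform variable on $[-\frac12,\frac12]$. The resulting polynomial $f_1$ has $\frac32$-regular coefficients.

With probability at least $1-mH^{-1/2}$, all $|c_a|\ge H^{1/2}$. In that case $\delta(f)<H^{-1/2}$ implies $\delta(f_1)<3H^{-1/2}$, by the triangle inequality. Now apply the tail bound to $f_1$. ∎

*Proof of Corollary 4.* For $\emptyset\ne I\subset\{1,\dots,n\}$, the polynomial $g_I=\sum_{i\in I}y_if_i$ is a face truncation of $g$. Hence $\delta(g_I)\ge\delta(g)$.

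A linear dependence with support $I$ among the $\nabla f_i$ at a common zero would give a singular zero of $g_I$. So the common zeros are nonsingular, and their number $R$ is finite.

Let $V=\{(x,y)\in T\times\mathbb R^n:g=0\}$, and let $\chi_c$ be the Euler characteristic with compact supports. The fibre of $V$ over $x$ is $\mathbb R^n$ at a common zero and $\mathbb R^{n-1}$ elsewhere. Since $\chi_c(T)=(-2)^n$,
$$\chi_c(V)=(-1)^{n-1}\bigl((-2)^n-R\bigr)+(-1)^nR.$$

Also, $V$ is the disjoint union of $T\times\{0\}$ and the zero sets of the $g_I$ in $T\times(\mathbb R^*)^I$. Theorem 1(b) gives their Euler characteristics, hence $\chi_c(V)$, hence $R$. ∎

## 8. Proof of Theorem 3

### The probability of an event

Let $v$ be the term vector of $(f^{(s)})^\Gamma$ at an event point, so that $\sum_av_a\hat a=0$. By conformal decomposition [Rock], $v=\sum_j\theta^j$ with at most $m$ summands. Here each $\theta^j$ is an affine relation of minimal support (a circuit), and $\theta^j_av_a\ge0$ for all $a$.

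Thus $\sum_j|\theta^j_a|=|v_a|$. A distribution on at most $m$ points has entropy at most $\log m$, so
$$\sum_j|\theta^j_a|\log\frac{|v_a|}{|\theta^j_a|}\le|v_a|\log m .$$
Sum over $a$ and use $\|v\|_1=\sum_j\|\theta^j\|_1$. It follows that some $\theta=\theta^j$ satisfies
$$\sum_a|\theta_a|\log\frac{|v_a|}{|\theta_a|}\le\|\theta\|_1\log m,$$
and all terms on the left are nonnegative.

The vector $\theta$ satisfies $\sum_a\theta_a\hat a=0$ and has at most $n+2$ nonzero entries. Hence
$$s\,|\langle\theta,\ell\rangle|=\Bigl|\sum_a\theta_a\log\frac{|v_a|}{|\theta_a|}+\sum_a\theta_a\log\frac{|\theta_a|}{\|\theta\|_1}\Bigr|\le\|\theta\|_1\log((n+2)m).$$

Up to scale there are $O(m^{n+2})$ circuits. For each of them, $\langle\theta,\ell\rangle/\|\theta\|_1$ has density at most $(n+2)\phi$. Since $s\ge1$, a union bound proves the first inequality.

### The expected number of event points

Vertices carry no event points. Fix an orthant and a face $\Gamma$ of dimension $k\ge1$. Divide by a monomial so that $\Gamma$ spans a linear space, and identify this space with $\mathbb R^k$. Write the projection of $\log|x|$ to it as $su$. The terms are then
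$$v_a=\varsigma_ae^{s(\ell_a+\langle a,u\rangle)},$$
with fixed signs $\varsigma_a$.

At each event point, (6) holds for some $B$. Let $b_0\in B$ maximize $|v_b|$ over $B$. There are $O(m^{n+1})$ choices of the orthant, $B$ and $b_0$. Fix one choice, and condition on the $\ell_a$ with $a\notin B$.

For $b\in B$ put
$$\Psi_b(s,u)=\frac1s\log\Bigl(-\varsigma_b\sum_{a\in B'}\mu_{ba}\,\varsigma_a\,e^{s(\ell_a+\langle a-b,u\rangle)}\Bigr).$$
This is defined on the open set where $s>0$ and all $k+1$ arguments of the logarithms are positive. The equations in (6) say exactly that $\ell_b=\Psi_b(s,u)$ for all $b\in B$.

From now on, let $v_b$ denote the function $\varsigma_be^{s(\Psi_b+\langle b,u\rangle)}$ for $b\in B$. Then $\sum_av_a\hat a=0$ identically in $(s,u)$. Let $\Omega$ be the subset where $s\ge1$ and $|\mu_{ba}v_a|\le|v_b|\le|v_{b_0}|$ for all $a\in B'$ and $b\in B$. By the area formula, the expected number of event points for our choice is at most
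$$\int_\Omega|\det D\Psi|\prod_{b\in B}p_b(\Psi_b)\,ds\,du.\tag{8}$$

**The Jacobian.** Differentiate the identity $\sum_av_a=0$ in $u$ and in $s$, and use $\sum_av_a\hat a=0$. This gives
$$\sum_{b\in B}v_b\nabla_u\Psi_b=0,\qquad\sum_{b\in B}v_b\,\partial_s\Psi_b=-\frac1{s^2}\sum_{a\in A\cap\Gamma}v_a\log\Bigl|\frac{v_a}{v_{b_0}}\Bigr|.$$

Since $\sum_b\mu_{ba}=1$, we have $|v_a|\le(k+1)|v_{b_0}|$ on $\Omega$ for every $a\in A\cap\Gamma$. Replace row $b_0$ of $D\Psi$ by the combination of all rows with weights $v_b/v_{b_0}$. The determinant is unchanged. The new row has $u$-entries zero, and its $s$-entry has absolute value at most $Cm/s^2$.

For the other rows, put $w_{ba}=-\mu_{ba}v_a/v_b$. Then $\nabla_u\Psi_b=\sum_{a\in B'}w_{ba}(a-b)$, and $|w_{ba}|\le1$ on $\Omega$. By multilinearity,
$$|\det D\Psi|\le\frac{Cm}{s^2}\sum_{(a_b)}\bigl|\det(a_b-b)_{b\ne b_0}\bigr|\prod_{b\ne b_0}|w_{ba_b}|,\tag{9}$$
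where the sum runs over the at most $m^k$ tuples $(a_b)_{b\neq b_0}$ of elements of $B'$.

**The integral.** Fix $s$ and a tuple whose term in (9) is not identically zero. Put
$$z_b=\ell_{a_b}+\langle a_b-b,u\rangle+s^{-1}\log|\mu_{ba_b}|\qquad(b\neq b_0).$$
The affine change of variables $u\mapsto z$ absorbs the determinant in (9).

On $\Omega$ we have $|w_{ba_b}|=e^{s(z_b-\Psi_b)}\le1$. Since $s\ge1$, it follows that
$$|w_{ba_b}|\,p_b(\Psi_b)\le p_b^*(z_b),\qquad\text{where}\quad p_b^*(z)=\sup_{y\ge z}e^{z-y}p_b(y).$$
For $z\in[j,j+1]$ we have $p_b^*(z)\le\sum_{i\ge j}e^{j+1-i}\sup_{[i,i+1]}p_b$. So (5) gives $\int p_b^*\le5(1+2\phi)$.

Finally, $p_{b_0}\le\phi$. Therefore (8) is at most
$$Cm\cdot m^k\cdot\phi\,\bigl(5(1+2\phi)\bigr)^k\int_1^\infty\frac{ds}{s^2}.$$
Summing over the $O(m^{n+1})$ choices gives $\mathbb EN\le Cm^{2n+2}\phi(1+\phi)^n$. ∎

## References

[BCDPRR] F. Bihan, E. Croy, W. Deng, K. Phillipson, R. J. Rennie, J. M. Rojas, Quickly computing isotopy type for exponential sums over circuits, *ACM Commun. Comput. Algebra* 57 (2023).

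[BCL] P. Bürgisser, F. Cucker, P. Lairez, Computing the homology of basic semialgebraic sets in weak exponential time, *J. ACM* 66 (2018).

[BET] P. Bürgisser, A. A. Ergür, J. Tonelli-Cueto, On the number of real zeros of random fewnomials, *SIAM J. Appl. Algebra Geom.* 3 (2019).

[BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[BRS] F. Bihan, J. M. Rojas, C. Stella, Faster real feasibility via circuit discriminants, arXiv:0901.4400.

[DDRRS] D. N. Diatta, S. Diatta, F. Rouillier, M.-F. Roy, M. Sagraloff, Bounds for polynomials on algebraic numbers and application to curve topology, *Discrete Comput. Geom.* 67 (2022).

[De] W. Deng, Recovering the topology of a real plane algebraic curve by tropical homotopy, arXiv preprint, October 2026.

[EdW] A. A. Ergür, T. de Wolff, A polyhedral homotopy algorithm for real zeros, *Arnold Math. J.* 9 (2023).

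[ETT] A. A. Ergür, J. Tonelli-Cueto, E. Tsigaridas, Beyond worst-case analysis for root isolation algorithms, arXiv:2202.06428.

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[IM] R. Imbach, G. Moroz, Fast evaluation and root finding for polynomials with floating-point coefficients, arXiv:2302.06244.

[JS] G. Jindal, M. Sagraloff, Efficiently computing real roots of sparse polynomials, arXiv:1704.06979.

[KS] A. Kobel, M. Sagraloff, On the complexity of computing with planar algebraic curves, *J. Complexity* 31 (2015).

[OP] W. Oettli, W. Prager, Compatibility of approximate solution of linear equations with given error bounds for coefficients and right-hand sides, *Numer. Math.* 6 (1964).

[Ro] J. M. Rojas, Counting real roots in polynomial-time for systems supported on circuits, arXiv:2012.04868.

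[Rock] R. T. Rockafellar, The elementary vectors of a subspace of $\mathbb R^N$, in *Combinatorial Mathematics and its Applications*, Univ. of North Carolina Press, 1969.

[RS] E. Rocchi, M. Safey El Din, Computing the connected components of real algebraic curves, arXiv:2603.16283.

[RY] J. M. Rojas, Y. Ye, On solving fewnomials over intervals in fewnomial time, arXiv:math/0106225.

[Yo] Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, *Math. Ann.* 264 (1983).
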